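\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\title{Bulk universality for random tournaments and graphs\\ with prescribed degrees}
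\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local eigenvalue statistics of a uniformly random tournament with a given score sequence, and of a uniformly random dense graph with a given degree sequence. For every tame sequence and at every fixed energy in the bulk (non-zero for tournaments), the correlation functions converge to those of the GUE for tournaments and of the GOE for graphs. For regular tournaments we also find the statistics at the origin. They are those of antisymmetric Gaussian matrices of even size, although the size is odd. The proofs use a random walk that trades entries between two rows. It yields a local law on almost the smallest scale, and a Stein identity which allows a comparison with Dyson Brownian motion.
\end{abstract}

\section{Introduction}

The local spectral statistics of a large random matrix are expected to depend only on its symmetry class. For independent entries this is a theorem \cite{EY,TV}, even when the variances differ from entry to entry \cite{AEK1}. The most flexible proofs rest on Dyson Brownian motion \cite{Dyson}, which reaches local equilibrium after a very short time \cite{LSY}.

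Joyner and Smilansky \cite{JS1} proposed to explain the universality of discrete ensembles by a random walk that imitates this motion. In \cite{JS2} they carried out this idea for polynomial linear statistics of two ensembles: random tournaments (the imaginary tournament ensemble, ITE) and random regular tournaments (the RITE). Local universality for the ITE had been shown by Sosoe and Smilansky \cite{SS}. For the RITE, where every row sum is fixed, it was noted in \cite{JS2} that no such result was available, and other score sequences were suggested as a further problem.

Matrices with fixed row sums have since been studied intensively for regular graphs. Local laws were proved in \cite{BKY,He}, and bulk universality for growing degrees in \cite{BHKY,BoH} and recently for fixed degree in \cite{OAI,HHW}. Much less is known when the degrees differ. There are enumeration formulae and graph limits for dense sequences \cite{BH,CDS}, and the global eigenvalue distribution is known for average degrees $1\ll d\ll N$ \cite{DLZ}. Bulk universality has been proved when only the \emph{expected} degrees are prescribed, so that the edges are independent \cite{AC,AEK1}. We know of no result on bulk statistics for the RITE, for any other fixed score sequence, or for a general fixed degree sequence.

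In this article we prove bulk universality at fixed energy for all tame score and degree sequences. Three obstacles arise. The constraints have probability $e^{-\Theta(N\log N)}$ in the model with independent edges, which is far too small to transfer local information. Each row is determined by the other rows, so the usual Schur complement argument has no randomness to work with. Finally, outside the regular case the vertices are not exchangeable, the density is in general not a semicircle, and the mean matrix may have large norm and high rank.

The article is organised as follows. Section \ref{s:results} states the results and describes the method. Section \ref{s:tools} introduces the operations that preserve the degrees. Section \ref{s:local} proves the local law and Section \ref{s:walk} analyses the random walk. These are combined in Section \ref{s:univ}. Section \ref{s:concl} contains concluding remarks, and two auxiliary estimates are proved in the appendix.

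\section{Main results}\label{s:results}

\subsection{Definitions and results}

Let $A$ be an $N\times N$ matrix of zeros and ones with zero diagonal. It describes a tournament if $A_{jl}+A_{lj}=1$ for $j\ne l$, and a graph if $A=A^T$. In both cases we call $d_j=\sum_lA_{jl}$ the degree of $j$; for a tournament this is its score. We study the eigenvalues $\lambda_1,\dots,\lambda_N$ of the Hermitian matrix
\[
H=\frac{i(A-A^T)}{\sqrt{4N}}\quad\text{(tournaments)},\qquad H=\frac{A}{\sqrt N}\quad\text{(graphs)}.
\]

\begin{definition}[Tame sequences]
Let $\varphi(x)=e^x/(1+e^x)$. A degree sequence $d$ is \emph{$K$-tame} if there is $\beta\in[-K,K]^N$ such that $d_j=\sum_{l\ne j}p_{jl}$ for all $j$, where $p_{jl}=\varphi(\beta_j-\beta_l)$ for tournaments and $p_{jl}=\varphi(\beta_j+\beta_l)$ for graphs.
\end{definition}

From now on $A$ is uniformly distributed among the tournaments, or the graphs, with a given $K$-tame degree sequence. The RITE is the tournament case with $\beta=0$ and $N$ odd.

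\begin{remark}
For graphs this is the tameness of Barvinok and Hartigan. It holds, for example, whenever $0.25<d_j/(N-1)<0.74$ for all $j$ \cite[Theorem 2.1]{BH}. For tournaments it holds whenever Landau's inequalities have some room:
\[
\sum_{j\in U}d_j\ge\binom{|U|}{2}+\delta|U|(N-|U|)\quad\text{for all }U\subseteq\{1,\dots,N\}.
\]
Indeed, $d$ is then an interior point of the score polytope, so a real $\beta$ exists. Take $U=\{j:\beta_j\le x\}$ with $\min\beta\le x<\max\beta$. The mean of $p_{jl}$ over $U\times U^c$ is at least $\delta$, so a fraction $\delta/2$ of these pairs satisfy $\beta_l-\beta_j\le\log(2/\delta)$. Hence at least $\delta N/2$ of the $\beta_j$ lie within $\log(2/\delta)$ of $x$. This bounds $\max\beta-\min\beta$ in terms of $\delta$.
\end{remark}

Put $\sigma_{jl}=p_{jl}(1-p_{jl})$ for all $j,l$, and $S=\sigma/N$. For $\im z>0$ let $m(z)$ be the unique solution of
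\begin{equation}\label{qve}
-1/m_j=z+(Sm)_j,\qquad \im m_j>0 .
\end{equation}
We write $\av{y}=N^{-1}\sum_jy_j$. By \cite[Propositions 2.1 and 2.2]{AEK2}, $\av m$ is the Stieltjes transform of a probability density $\rho$ on $[-1,1]$, which is H\"older continuous with constants depending only on $K$. For the RITE, $\rho(E)=\frac2\pi\sqrt{1-E^2}$.

\begin{definition}[Bulk]
An energy $E$ is \emph{$\kappa$-bulk} if $\rho(E)\ge\kappa$ and, in the case of tournaments, $|E|\ge\kappa$.
\end{definition}

Let $\mathsf s(x)=\sin(\pi x)/(\pi x)$. For tournaments let $\varrho_n(x)=\det[\mathsf s(x_a-x_b)]_{a,b=1}^n$. For graphs let $\varrho_n$ be the limiting bulk $n$-point function of the GOE with unit density \cite{Mehta}.

\begin{theorem}[Bulk universality]\label{t:bulk}
Fix $K,\kappa>0$ and $\phi\in C_c^\infty(\R^n)$. As $N\to\infty$, uniformly over $K$-tame sequences and $\kappa$-bulk energies $E$,
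\[
\E\sum_{j_1,\dots,j_n\ \mathrm{distinct}}\phi\big(N\rho(E)(\lambda_{j_1}-E),\dots,N\rho(E)(\lambda_{j_n}-E)\big)=\int_{\R^n}\phi\,\varrho_n+o(1).
\]
\end{theorem}

The origin is special for tournaments because their spectrum is symmetric. In the RITE the constant vector has eigenvalue $0$. We write the other eigenvalues as $\pm\lambda_j^+$, where $\lambda_j^+\ge0$ and $1\le j\le(N-1)/2$.

\begin{theorem}[The RITE at the origin]\label{t:origin}
Let $\phi\in C_c^\infty(\R^n)$ be even in each variable. For the RITE, as $N\to\infty$,
\[
\E\sum_{j_1,\dots,j_n\ \mathrm{distinct}}\phi\Big(\frac{2N}{\pi}\lambda^+_{j_1},\dots,\frac{2N}{\pi}\lambda^+_{j_n}\Big)\to\int_{(0,\infty)^n}\phi(x)\det\big[\mathsf s(x_a-x_b)+\mathsf s(x_a+x_b)\big]_{a,b=1}^n\,dx .
\]
\end{theorem}

This is the limit for antisymmetric Gaussian matrices of even size. For odd size the kernel has a minus sign, and the eigenvalues are repelled from zero \cite{Mehta}. In the RITE the trivial eigenvalue exerts no repulsion. Together the two theorems give the local statistics of the RITE at every $E\in(-1,1)$.

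\begin{theorem}[Local law and delocalisation]\label{t:local}
Fix $K,\kappa>0$. There is $C$ such that the following hold with probability $1-O(N^{-D})$ for every $D$. For all $z=E+i\eta$ with $E$ $\kappa$-bulk and $(\log N)^C/N\le\eta\le10$,
\[
\big|N^{-1}\Tr(H-z)^{-1}-\av{m(z)}\big|\le(\log N)^C\big((N\eta)^{-1/2}+N^{-1/40}\big).
\]
Every unit eigenvector $u$ with a $\kappa$-bulk eigenvalue satisfies $\max_j|u_j|^2\le(\log N)^C/N$.
\end{theorem}

Theorem \ref{t:local} follows from Proposition \ref{p:local}. Theorems \ref{t:bulk} and \ref{t:origin} are deduced from Propositions \ref{p:local} and \ref{p:stein} in Section \ref{s:univ}.

\begin{remark}
For graphs the origin is always in the bulk. At $z=i\eta$ we have $m=ib$ with $1/b_j\le\eta+\av b/4$, which gives $\rho(0)\ge2/\pi$. The limiting process is determined by its correlation functions. Hence $\sqrt N\rho(0)$ times the least singular value of $A$ has the same limit law as the distance from $0$ to the GOE bulk process. In particular $A$ is invertible with probability tending to one.
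\end{remark}

\subsection{Outline of ideas and methods}

One row cannot be resampled, but the difference of two rows can, given their sum. This is the trade of the Curveball algorithm \cite{Strona}, and the shuffling used by Cook \cite{Cook} to prove invertibility. We therefore take Schur complements with respect to the vectors $v=(e_j-e_k)/\sqrt2$. Arbitrary pairs $j,k$ give an upper bound on the resolvent, and pairs with nearly equal degrees give equation \eqref{qve}.

To use such pairs we group the vertices into about $N^{2/3}$ blocks. Trades within a block are blind to vectors that are constant on blocks, so we must show that bulk eigenvectors are almost orthogonal to these vectors. We do so by exhibiting inside $H$ a random matrix of dimension about $N/2$ whose entries are, conditionally, exactly independent.

Exchanging two entries of a row difference defines a reversible random walk. As in \cite{JS2}, we compute its drift and diffusion terms, but now for observables on the scale $1/N$. They match those of an Ornstein--Uhlenbeck flow of the whole matrix. The comparison of a switching dynamics with such a flow is due to \cite{BHKY}, and the use of a flow adapted to the variances follows \cite{BY,AEK1}. The flow supplies a small Gaussian component, after which the theorem of Landon, Sosoe and Yau \cite{LSY} applies. At the origin we use instead a contour integral in the manner of Johansson \cite{Joh}.

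Constants $c,C>0$ depend only on the fixed parameters, and $x\lesssim y$ means $x\le Cy$. We write $\Ot(y)$ for a quantity bounded by $(\log N)^Cy$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$. The Euclidean and operator norms are $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$. Note that $c\le p_{jl}\le1-c$.

\section{Graph theoretical tools}\label{s:tools}

To treat both models at once, put $\omega=i$ for tournaments and $\omega=1$ for graphs. For real vectors $x,y$ let
\[
Y(x,y)=\omega\,xy^T+\bar\omega\,yx^T .
\]
Let $e=N^{-1/2}(1,\dots,1)^T$ and $P_\perp=1-ee^T$. Under the measure $\Q$ let the entries $A_{jl}$, $j<l$, be independent with means $p_{jl}$. Put $X=A-\E_\Q A$ and $H_*=\E_\Q H$. Then $H-H_*=\omega X/\sqrt N$, and the degree constraints say that $Xe=0$.

\medskip\noindent\textbf{Trades.} For $j\ne k$ put $v=v_{jk}=(e_j-e_k)/\sqrt2$. Let $\xi_l=A_{jl}-A_{kl}$ for $l\notin\{j,k\}$, and $\xi_j=\xi_k=0$. Let $T$ be the support of $\xi$ and $\theta$ the mean of $\xi$ on $T$ (zero if $T$ is empty). Let $\mathcal F_{jk}$ be generated by $A_{jk}$, by the sums $A_{jl}+A_{kl}$ for $l\notin\{j,k\}$, and by the entries outside rows and columns $j,k$.

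\begin{lemma}\label{l:trade}
The set $T$, the number $\theta$ and the compression of $H$ to $v^\perp$ are $\mathcal F_{jk}$-measurable, and $\theta|T|=d_j-d_k+O(1)$. Given $\mathcal F_{jk}$, the vector $\xi$ is uniform among the sign vectors on $T$ with mean $\theta$.
\end{lemma}

\begin{proof}
The data in $\mathcal F_{jk}$ determine $T$, the compression, $d_j+d_k$ and all other degrees. The only remaining constraint is $\sum_l\xi_l=d_j-d_k-A_{jk}+A_{kj}$.
\end{proof}

\noindent\textbf{Switchings.} Let $\M$ be a matching, that is, a set of disjoint pairs $a=(j,k)$, and write $v_a=v_{jk}$. For $a\ne b$ in $\M$ let $\chi_{ab}=1$ if the $2\times2$ submatrix of $A$ with rows $a$ and columns $b$ is a permutation matrix. Otherwise, and for $a=b$, let $\chi_{ab}=0$. The matrix $\chi$ is symmetric. Let $\mathcal G$ be generated by $\chi$ and by all entries of $A$ outside these permutation submatrices.

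\begin{lemma}\label{l:switch}
With $Y_{ab}=Y(v_a,v_b)$ we have $H=H_0+N^{-1/2}\sum_{a<b}\chi_{ab}\zeta_{ab}Y_{ab}$, where $H_0$ is $\mathcal G$-measurable and, given $\mathcal G$, the $\zeta_{ab}$ are independent uniform signs.
\end{lemma}

\begin{proof}
The two permutation matrices are the constant matrix $\frac12$ plus or minus $v_av_b^T$. Replacing one by the other, together with the transposed entries, preserves all degrees. Different pairs $\{a,b\}$ involve disjoint sets of edges.
\end{proof}

The next lemma is our only use of $\Q$. Arguments of this kind appear in \cite{BH}.

\begin{lemma}\label{l:norm}
With overwhelming probability $\|X\|\lesssim\sqrt{N\log N}$. For each matching, $\|\chi-\E_\Q\chi\|\lesssim\sqrt{N\log N}$ w.o.p., and $\E_\Q\chi_{ab}\ge c$ for $a\ne b$.
\end{lemma}

\begin{proof}
The weight $\Q(A)$ is proportional to $\exp\sum_j\beta_j\sum_lA_{jl}$. So our ensemble is $\Q$ conditioned on the degrees being $d$. By Appendix \ref{a:prob} this event has probability at least $N^{-N}$. Under $\Q$ both matrices have independent, bounded, centred entries above the diagonal. By Hoeffding's inequality and a net, their norms exceed $s$ with probability at most $C^Ne^{-cs^2}$. Take $s=C\sqrt{N\log N}$. The last claim follows from $c\le p_{jl}\le1-c$.
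\end{proof}

\noindent\textbf{Blocks.} Cut $[-K,K]$ into $\lceil N^{2/3}\rceil$ equal intervals. A \emph{block} $B$ is a non-empty set consisting of all $j$ with $\beta_j$ in one interval. For $j,k$ in the same block,
\begin{equation}\label{near}
\max_l|p_{jl}-p_{kl}|\lesssim N^{-2/3},\qquad|\theta||T|\lesssim N^{1/3}.
\end{equation}
Let $\hat\sigma$ be obtained from $\sigma$ by replacing each index by a fixed representative of its block, so $\hat\sigma_{jl}=\sigma_{jl}+O(N^{-2/3})$. Put $e_B=|B|^{-1/2}\one_B$ and $\Pi=\sum_Be_Be_B^T$. We use the weighted sum over pairs
\begin{equation}\label{ssum}
\ssum=\sum_B\frac1{|B|}\sum_{j\ne k\in B},\qquad\text{which satisfies}\quad\ssum1\le N,\quad\ssum vv^T=1-\Pi .
\end{equation}
The second identity also holds block by block. The sets $T$ are well distributed in the following sense.

\begin{lemma}\label{l:tau}
Let $\tau_l=\one_T(l)-2\sigma_{jl}$, which depends on the pair $j,k$. With overwhelming probability, for all vectors $y_1,\dots,y_N$ in a Hilbert space,
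\[
\ssum\Big\|\sum_l\tau_ly_l\Big\|^2\lesssim N^{5/3}\log N\sum_l\|y_l\|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat scalars. For $l\notin\{j,k\}$ we have $\one_T(l)=A_{jl}+(1-2A_{jl})A_{kl}$. So by \eqref{near}, for all $l$,
\[
\tau_l=(1-2A_{jl})X_{kl}+(1-2p_{kl})X_{jl}+O\big(N^{-2/3}+\one_{l\in\{j,k\}}\big).
\]
For fixed $j$ we have $\sum_k|\sum_lX_{kl}(1-2A_{jl})y_l|^2\le\|X\|^2\|y\|^2$, and $\sum_B\sum_{j\in B}|B|^{-1}\lesssim N^{2/3}$. This bounds the first term. The second is handled in the same way with $k$ fixed. The error term contributes $O(N^{2/3}\|y\|^2)$.
\end{proof}

\section{The local law}\label{s:local}

Fix a $\kappa$-bulk energy $E$. By H\"older continuity there is an interval $I$ of length $c$ centred at $E$ such that $\im\av m\ge c$ on
\[
\D=\{z:\re z\in I,\ 0<\eta=\im z\le10\},
\]
and such that $\operatorname{dist}(I,0)\ge c$ for tournaments. We also allow the RITE with $I=[-\frac12,\frac12]$, and call this the \emph{central case}. The following standard facts (compare \cite{AEK1}) are proved in Appendix \ref{a:stab}.

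\begin{lemma}\label{l:stab}
On $\D$ we have $\im m_j\ge c$ and $|m_j|+|m_j'|\le C$. There is $c_0>0$ such that, if $-1/\tilde g=z+S\tilde g+r$ and either $\|\tilde g-m\|_\infty\le c_0$, or $\eta\ge2$ and $\|\tilde g\|_\infty\le\frac12$, then $\|\tilde g-m\|_\infty\lesssim\|r\|_\infty$.
\end{lemma}

We need the local law for small Gaussian perturbations of $H$ as well.

\begin{definition}
A matrix $M=H_*+\alpha(H-H_*)+W$ is \emph{admissible} if $1-N^{-9/10}\le\alpha\le1$ and $W$ is a centred Gaussian Hermitian matrix, independent of $A$, with two properties. First, $\E|\ip x{Wy}|^2\le N^{-19/10}$ for all unit vectors $x,y$. Second, its law is invariant under transposing two indices in the same block.
\end{definition}

The matrix $H$ itself is admissible. By a net argument and Lemma \ref{l:norm}, $\|M-H\|\le N^{-2/5}$ w.o.p. We write
\[
G=(M-z)^{-1},\qquad g_j=G_{jj},\qquad\Gamma(z)=\max_j\im G_{jj},\qquad\Lambda=(G^*G)^{1/2}.
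\]

\begin{proposition}\label{p:local}
There is $C_0$ such that, with $\eta_0=(\log N)^{C_0}/N$, every admissible $M$ satisfies w.o.p., for all $z\in\D$ with $\eta\ge\eta_0$:
\begin{enumerate}
\item[(a)] $\Gamma\le C$ and $\max_j\Lambda_{jj}=\Ot(1)$;
\item[(b)] $\av g-\av m=\Ot\big((N\eta)^{-1/2}+N^{-1/40}\big)$;
\item[(c)] $\Tr\Pi\Lambda=\Ot(N^{39/40})$, except in the central case.
\end{enumerate}
\end{proposition}

This implies Theorem \ref{t:local}, because the bulk is covered by $O(1)$ intervals $I$, and an eigenvector with eigenvalue $\lambda\in I$ satisfies $|u_j|^2\le\eta_0\Gamma(\lambda+i\eta_0)$.

\subsection{The self-consistent equation}

For $v=v_{jk}$ let $G_{vv}=\ip v{Gv}$ and $h=(1-vv^T)Mv$. Let $G^v$ be the resolvent of the compression of $M$ to $v^\perp$, extended by zero. Then
\begin{equation}\label{schur}
\frac1{G_{vv}}=\ip v{Mv}-z-\ip h{G^vh},\qquad G^v=G-\frac{Gvv^TG}{G_{vv}},
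\end{equation}
and $\ip v{Mv}=O(N^{-1/2})$ w.o.p. The trace norm of $G^v-G$ is $\im G_{vv}/(\eta|G_{vv}|)\le1/\eta$.

\begin{lemma}\label{l:ld}
Put $\psi=\|G^v\|_F/N+1/(N\eta)$. With overwhelming probability, for all $j\ne k$ and all $z\in\D$ with $\eta\ge1/N$,
\begin{equation}\label{ld1}
\im\ip h{G^vh}\ge\frac{1-\theta^2}{4N}\sum_{l\in T}\im G^v_{ll}-\Ot(\psi).
\end{equation}
If moreover $j,k$ lie in the same block and $|T|\ge cN$, then
\begin{equation}\label{ld2}
\ip h{G^vh}=\frac1{2N}\sum_{l\in T}G^v_{ll}+\Ot(\psi).
\end{equation}
\end{lemma}

\begin{proof}
By Lipschitz continuity and a union bound we may fix $z$ and the pair. Condition on $\mathcal F_{jk}$ and on the compression of $W$ to $v^\perp$. This fixes $G^v$. By Lemma \ref{l:trade}, $\xi$ is a vector of independent signs of mean $\theta$, conditioned on the value of their sum. That value is the mode of a binomial law, so it has probability at least $1/(N+1)$. We may therefore take the signs to be independent.

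Since $(Hv)_l=\bar\omega\xi_l/\sqrt{2N}$ for $l\notin\{j,k\}$, we can write
\[
h=h^0+h^1,\qquad h^1=\frac{\alpha\bar\omega}{\sqrt{2N}}(\xi-\theta\one_T)+\gamma .
\]
Here $h^0$ is fixed by the conditioning, and $\gamma$ is an independent centred Gaussian vector with covariance at most $N^{-19/10}$. For a fixed matrix $R$ and a fixed vector $y$, the Hanson--Wright inequality \cite{RV} and the subgaussian tail bound give w.o.p.
\[
\ip{h^1}{Rh^1}=\frac{\alpha^2(1-\theta^2)}{2N}\sum_{l\in T}R_{ll}+\Ot\Big(\frac{\|R\|_F}N\Big),\qquad\ip y{h^1}=\Ot\Big(\frac{\|y\|}{\sqrt N}\Big).
\]
The mean of $\ip\gamma{R\gamma}$ is at most $N^{-7/5}\|R\|_F$ and has been absorbed in the error.

Take $R=\im G^v$, so that $0\le R\le1/\eta$. The cross term $2\re\ip{Rh^0}{h^1}$ is $\Ot\big((\ip{h^0}{Rh^0}/N\eta)^{1/2}\big)$. Its modulus is thus at most $\ip{h^0}{Rh^0}+\Ot(1/N\eta)$, and \eqref{ld1} follows whatever $h^0$ may be.

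Now let $j,k$ be in one block. Their transposition fixes $v^\perp$ and sends $v$ to $-v$, so $(1-vv^T)Wv$ has conditional mean zero. By \eqref{near} we have $|\theta|\lesssim N^{-2/3}$. Also $\|H_*v\|\lesssim1$, and the coordinates $j,k$ of $Hv$ are $O(N^{-1/2})$. Hence $\|h^0\|\lesssim N^{-1/2}$, and all terms containing $h^0$ are $\Ot(1/N\eta)$. Take $R=G^v$. Since $\alpha^2(1-\theta^2)=1+O(N^{-9/10})$ and $\sum_l|R_{ll}|\le\sqrt N\|R\|_F$, we obtain \eqref{ld2}.
\end{proof}

\begin{lemma}\label{l:step}
For $c_1$ small and $C_0$ large, the following holds w.o.p.\ for all $z\in\D$ with $\eta\ge\eta_0$. Suppose that $\Gamma(\re z+i\eta')\le\log N$ for $\eta\le\eta'\le10$, and that either $\|Sg-Sm\|_\infty\le c_1$ at $z$ or $\eta\ge2$. Then $\Gamma(z)\le C$, $\max_j\Lambda_{jj}=\Ot(1)$, and
\[
\|Sg-Sm\|_\infty+|\av g-\av m|=\Ot(\Psi),\qquad\Psi=(N\eta)^{-1/2}+N^{-1/6}+N^{-1}\Tr\Pi\Lambda .
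\]
The constants do not depend on $C_0$.
\end{lemma}

\begin{proof}
A dyadic decomposition of the spectrum gives $\Lambda_{jj}\lesssim1+\sum_{s\ge0:\,2^s\eta\le10}\Gamma(\re z+i2^s\eta)=\Ot(1)$. So all entries of $G$ are $\Ot(1)$. Next, $\|G^v\|_F^2=\eta^{-1}\im\Tr G^v=\Ot(N/\eta)$, so $\psi=\Ot((N\eta)^{-1/2})$. The trace norm bound lets us replace $G^v_{ll}$ by $G_{ll}$ in \eqref{ld1} and \eqref{ld2}.

\emph{The bound on $\Gamma$.} We may assume $\eta<2$, in which case $\im(Sg)_j\ge c$ and so $\im\av g\ge c$. Fix $j$. If $\|y\|_\infty=\Ot(1)$, then $\|Xy\|^2=\Ot(N^2)$ by Lemma \ref{l:norm}. Hence $|(Xy)_k|\le N/\log N$ for all but $\Ot(1)$ indices $k$. Apply this to $y_l=(1-2A_{jl})\im g_l$ and to $y_l=A_{jl}$. For all but $\Ot(1)$ indices $k$ we find
\begin{gather*}
\sum_{l\in T}\im g_l=\sum_l\big(A_{jl}(1-p_{kl})+(1-A_{jl})p_{kl}\big)\im g_l+o(N)\ge cN,\\
\#\{\xi_l=1\}=\sum_lA_{jl}(1-p_{kl})+o(N)\ge cN,\qquad\#\{\xi_l=-1\}=\sum_l(1-A_{jl})p_{kl}+o(N)\ge cN .
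\end{gather*}
For these $k$ we have $1-\theta^2\ge c$, so \eqref{schur} and \eqref{ld1} give $|G_{vv}|\le C$. Average the identity $e_j=\sqrt2v_{jk}+e_k$ over them. The average of the $e_k$ has squared norm at most $2/N$. The triangle inequality for the seminorm $\ip x{(\im G)x}^{1/2}$ then gives $\im G_{jj}\lesssim1+1/(N\eta)$.

\emph{The equation.} Put $\tilde g_j=-1/(z+(Sg)_j)$, which is bounded by hypothesis. Let $j,k$ be in one block. If $|T|\ge N\min\sigma$, then \eqref{schur} and \eqref{ld2} give
\[
\frac1{G_{vv}}=\frac1{\tilde g_j}-\frac1{2N}\sum_l\tau_lg_l+\Ot\big((N\eta)^{-1/2}\big).
\]
Otherwise $|\sum_l\tau_l|\ge cN$. Since $G_{vv}=\Ot(1)$, in both cases
\[
G_{vv}-\tilde g_j=\Ot\Big((N\eta)^{-1/2}+\frac1N\Big|\sum_l\tau_lg_l\Big|+\frac1N\Big|\sum_l\tau_l\Big|\Big).
\]
By Cauchy--Schwarz and Lemma \ref{l:tau}, $N^{-1}\sum^*|G_{vv}-\tilde g_j|=\Ot((N\eta)^{-1/2}+N^{-1/6})$. By \eqref{ssum},
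\[
\sum_{j\in B}g_j=\frac1{|B|}\sum_{j\ne k\in B}G_{vv}+\ip{e_B}{Ge_B}.
\]
There are $O(N^{2/3})$ blocks, so $N^{-1}\sum_B|\sum_{j\in B}(g_j-\tilde g_j)|=\Ot(\Psi)$. As $\sigma$ is constant on blocks up to $O(N^{-2/3})$, both $r=S(g-\tilde g)$ and $\av{g-\tilde g}$ are $\Ot(\Psi)$. Now $-1/\tilde g=z+S\tilde g+r$. If $\eta<2$ then $\tilde g-m=\tilde gm(Sg-Sm)=O(c_1)$. Lemma \ref{l:stab} completes the proof.
\end{proof}

The hypotheses of Lemma \ref{l:step} hold trivially for $\eta\ge2$. As long as the error $\Ot(\Psi)$ is below $c_1/2$, its conclusions are strictly stronger than its hypotheses. By continuity they then persist as $\eta$ decreases. We call this the \emph{continuity argument}. Since $\Tr\Pi\Lambda\lesssim N^{2/3}/\eta$, it applies at once down to $\eta_1=N^{-1/20}$. In particular, for $M=H$ we have w.o.p.
\begin{equation}\label{meso}
\Gamma(z)\le C,\qquad\im\Tr G(z)\ge cN\qquad(z\in\D,\ \im z=\eta_1).
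\end{equation}

\subsection{Block-constant vectors}

\begin{lemma}\label{l:iso}
Exclude the central case. With overwhelming probability, every unit vector $u$ such that $\|(H-E')u\|\le\eta_1$ for some $E'\in I$ satisfies $\|\Pi u\|=\Ot(\eta_1^{1/4})$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_1$. By a union bound we may fix $z\in I+i\eta$ and assume $\|(H-z)u\|\le3\eta$. With $G=(H-z)^{-1}$, every vector $x$ satisfies
\begin{equation}\label{quasi}
|\ip xu|\le3\eta\|G^*x\|=3\big(\eta\im\ip x{Gx}\big)^{1/2}.
\end{equation}
In particular $|u_j|\lesssim\sqrt\eta$ by \eqref{meso}. Let $\mathcal W$ be the deterministic space spanned by the $e_B$, $H_*e$ and $H_*^2e$. Its dimension is $O(N^{2/3})$.

\emph{Step 1: concentration.} Fix a matching $\M$ and use Lemma \ref{l:switch}. Write $\E'$ for the expectation given $\mathcal G$, and $G_{ab}=\ip{v_a}{Gv_b}$. Flipping $\zeta_{ab}$ adds $\Delta=\pm2N^{-1/2}Y_{ab}$ to $H$. It changes $G$ by $-G\Delta G+G\Delta\tilde G\Delta G$, where $\tilde G$ is the new resolvent. For any vectors $x,y$,
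\begin{equation}\label{Ysum}
\sum_{a<b}|\ip x{Y_{ab}y}|^2\lesssim\|x\|^2\|y\|^2,\qquad\sum_{a<b}\|Y_{ab}x\|^2\le N\|x\|^2 .
\end{equation}
So for unit $x,y$ the squares of the changes in $\ip x{Gy}$ sum to $O(N^{-1}\eta^{-6})=O(N^{-7/10})$. A function on the discrete cube whose squared increments always sum to at most $V$ has subgaussian tails with variance factor $O(V)$ \cite[Theorem 5.3]{BLM}. Hence, given $\mathcal G$,
\begin{equation}\label{conc}
|\ip x{(G-\E'G)y}|\le s\quad\text{outside probability }4\exp(-cN^{7/10}s^2).
\end{equation}
Put $\Theta_a=N^{-1}\sum_b\chi_{ab}G_{bb}$ and $\Theta=\sum_a\Theta_av_av_a^T$. Then $\|\Theta-\E'\Theta\|\lesssim N^{-1/3}$, both w.o.p.\ and in conditional mean.

\emph{Step 2: a bound on the matching space.} Let $G^{ab}$ be the resolvent with $\zeta_{ab}$ set to zero. If $\chi_{ab}=1$, two applications of the resolvent identity give
\[
\E'[\zeta_{ab}G]=-N^{-1/2}\E'[GY_{ab}G]-N^{-1}\E'[\zeta_{ab}G^{ab}Y_{ab}GY_{ab}G].
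\]
Insert this in $1=(H_0-z)\E'G+N^{-1/2}\sum_{a<b}\chi_{ab}Y_{ab}\E'[\zeta_{ab}G]$. By \eqref{Ysum} and Cauchy--Schwarz, the second terms contribute a matrix of norm $O(N^{-1/2}\eta^{-3})$. For the first terms, note that $N^{-1}\sum_{a<b}\chi_{ab}Y_{ab}GY_{ab}$ equals $\Theta$ plus a matrix of Frobenius norm at most $\|G\|_F/N\le N^{-1/2}\eta^{-1}$. Therefore, in operator norm,
\begin{equation}\label{mde}
(H_0-z-\E'\Theta)\,\E'G=1+O(N^{-1/3}\eta^{-1}).
\end{equation}
Let $\A=\{a:\im\E'\Theta_a\ge c_2\}$, with $c_2$ chosen below. Let $P_\A$ and $P_\M$ be the projections onto the spans of the corresponding $v_a$. For a unit vector $x$ in the range of $P_\A$ put $y=(\E'G)x$. Apply \eqref{mde} to $x$, pair with $y$ and take imaginary parts. Since every $\im\Theta_a\ge0$, this gives $c_2\|P_\A y\|^2\le\|P_\A y\|+1$. So $|\ip x{(\E'G)x}|\le C$.

The space $P_\A\mathcal W$ is $\mathcal G$-measurable, and its unit sphere has an $\eta$-net of size $\exp O(N^{2/3}\log N)$. By \eqref{conc} with $s=1$, w.o.p.\ $|\ip x{Gx}|\le C$ on this sphere. By \eqref{quasi},
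\begin{equation}\label{PA}
|\ip{P_\A x}u|\lesssim\sqrt\eta\,\|x\|\qquad(x\in\mathcal W).
\end{equation}

\emph{Step 3: averaging over matchings.} Use the $N$ matchings $\M_s=\{(j,k):j<k,\ j+k\equiv s\bmod N\}$. Each covers all but at most two vertices, and each pair occurs once. Thus $\sum_sP_{\M_s}=\frac N2P_\perp$. By \eqref{meso},
\[
\sum_{b\in\M_s}\im G_{bb}\ge cN-\sum_{(j,k)\in\M_s}|(\im G)_{jk}|,\qquad\sum_{j<k}|(\im G)_{jk}|\le N^{3/2}/\eta .
\]
So all but $O(N^{1/2}/\eta)$ of the matchings satisfy $\sum_b\im G_{bb}\ge c_3N$. Take such a matching. The numbers $\im G_{bb}$ are non-negative and bounded, so Lemma \ref{l:norm} shows that $\im\Theta_a\ge3c_2$ for all but $O(\log N)$ pairs $a$, if $c_2$ is small. By Step 1 these $a$ belong to $\A$. Since $|u_j|\lesssim\sqrt\eta$, it follows that $\|(P_\M-P_\A)u\|=\Ot(\sqrt\eta)$. Averaging \eqref{PA} over $s$ gives
\begin{equation}\label{perp}
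\ip{P_\perp x}u=\Ot(\sqrt\eta\,\|x\|)\qquad(x\in\mathcal W).
\end{equation}

\emph{Step 4: the constant vector.} It remains to bound $\ip eu$. Put $L=\|H_*e\|$. We claim that $\|H_*\|\lesssim L$. For graphs both sides are of order $\sqrt N$. For tournaments $(H_*)_{jl}=i\tanh\big(\tfrac{\beta_j-\beta_l}2\big)/\sqrt{4N}$, and we may centre $\beta$. Then
\[
L\|\beta\|\ge|\ip\beta{H_*e}|\gtrsim N^{-1}\sum_{j<l}(\beta_j-\beta_l)^2=\|\beta\|^2,\qquad\|H_*\|_F\lesssim\|\beta\|,
\]
which proves the claim.

Lemma \ref{l:norm} gives $\|H_*u\|=\Ot(1)$, so $\ip{H_*^2e}u=\Ot(L)$. By \eqref{perp} the same quantity equals $L^2\ip eu+\Ot(\sqrt\eta L^2)$. If $L\ge\eta^{-1/4}$ we conclude that $\ip eu=\Ot(\eta^{1/4})$. If $L<\eta^{-1/4}$ we have a tournament, so $He=H_*e$ is orthogonal to $e$ and $|z|\ge c$. Then \eqref{perp} gives $z\ip eu=\ip{H_*e}u+O(\eta)=\Ot(\eta^{1/4})$.
\end{proof}

\subsection{Proof of Proposition \ref{p:local}}

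In the central case there is a single block, so $\Tr\Pi\Lambda\le1/\eta$ and the continuity argument applies down to $\eta_0$. Otherwise, recall that $\|M-H\|\le\eta_1/2$. Lemma \ref{l:iso} therefore applies to each eigenvector of $M$ whose eigenvalue is within $\eta_1/2$ of $\re z$. Under the hypotheses of Lemma \ref{l:step} we get
\[
\Tr\Pi\Lambda\le\Ot(\eta_1^{1/2})\Tr\Lambda+2\eta_1^{-1}\Tr\Pi=\Ot(N^{39/40}).
\]
Again the continuity argument applies down to $\eta_0$, and it gives (a)--(c). \qed

\section{The random walk}\label{s:walk}

In this section $M=\alpha H+W'$, where $\frac12\le\alpha\le1$ and $W'$ is any Hermitian matrix independent of $A$. We take $\Lambda=((M-E)^2+N^{-2})^{-1/2}$ and assume that w.o.p.
\begin{equation}\label{ass}
\max_j\Lambda_{jj}=\Ot(1),\qquad\Tr\Pi\Lambda=\Ot(N^{39/40}).
\end{equation}
For admissible $M$ and bulk $E$ this follows from Proposition \ref{p:local}, because $\Lambda(E+i/N)\le N\eta_0\Lambda(E+i\eta_0)$. Our observables are
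\[
F(M)=\prod_{s=1}^n\frac1N\Tr G_s,\qquad G_s=(M-E-w_s/N)^{-1},
\]
where $|w_s|\le C$ and $\epsilon=\min(1,\min_s|\im w_s|)\ge N^{-1/4}$. In estimates for $F$ and its derivatives, $\Ot$ may also contain a factor $\epsilon^{-C}$. These quantities are always polynomially bounded, so the failure of \eqref{ass} has a negligible effect on expectations. We abbreviate directional derivatives by
\[
F'(x,y)=\partial_{Y(x,y)}F,\qquad F''(x,y)=\partial^2_{Y(x,y)}F,\qquad\mathcal LF=\frac1N\sum_{j<l}\hat\sigma_{jl}F''(e_j,e_l).
\]

\begin{proposition}[Stein identity]\label{p:stein}
Under these assumptions, $\E\,\partial_{H-H_*}F(M)=\alpha\,\E\,\mathcal LF(M)+\Ot(N^{79/80})$.
\end{proposition}

We begin with a bound on derivatives. Put $\|x\|_\Lambda=\ip x{\Lambda x}^{1/2}$, so that $\|x\|_\Lambda=\Ot(\|x\|_1)$. A derivative of $F$ in directions $Y(x_1,y_1),\dots,Y(x_k,y_k)$ is a sum of $O(1)$ terms. Each term is a product of normalised traces and of $k$ factors $\ip\cdot{R\,\cdot}$, in which each of the $2k$ vectors occurs once. Here $R$ is one of the matrices $G_s$ or $G_s^2/N$. Since $\|\Lambda\|\le N$, we have $\|\Lambda^{-1/2}R\Lambda^{-1/2}\|\lesssim\epsilon^{-2}$. Hence
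\begin{equation}\label{der}
\partial_{Y(x_1,y_1)}\cdots\partial_{Y(x_k,y_k)}F=\Ot\Big(\prod_{a=1}^k\|x_a\|_\Lambda\|y_a\|_\Lambda\Big).
\end{equation}
The same bound, with the same $\Lambda$, holds after adding to $M$ a matrix $\Delta$ with $O(1)$ non-zero entries of size $O(N^{-1/2})$. Indeed $\|\Lambda^{1/2}\Delta\Lambda^{1/2}\|\le(\log N)^CN^{-1/2}\ll\epsilon$, so the Neumann series preserves the bound on $\Lambda^{-1/2}G_s\Lambda^{-1/2}$. Finally, by Lemma \ref{l:norm} and \eqref{ssum},
\begin{equation}\label{XL}
\sum_B\|X^Te_B\|_\Lambda^2+\ssum\|X^Tv\|_\Lambda^2=\Tr X\Lambda X^T=\Ot(N^2).
\end{equation}

\subsection{Proof of Proposition \ref{p:stein} -- Drift term}

Since $X^T=\omega^2X$, the decomposition \eqref{ssum} gives
\[
\partial_{H-H_*}F=\frac1{2\sqrt N}\Big(\sum_BF'(e_B,X^Te_B)+\ssum F'(v,X^Tv)\Big).
\]
By \eqref{der}, \eqref{XL} and Cauchy--Schwarz, the first sum contributes $\Ot\big(N^{1/2}(\Tr\Pi\Lambda)^{1/2}\big)=\Ot(N^{79/80})$. By \eqref{near},
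\begin{equation}\label{l1}
\|\sqrt2X^Tv-\xi\|_1+\|\theta\one_T\|_1\lesssim N^{1/3}.
\end{equation}
Therefore
\begin{equation}\label{drift}
\partial_{H-H_*}F=\frac1{2\sqrt{2N}}\ssum F'(v,\xi-\theta\one_T)+\Ot(N^{79/80}).
\end{equation}

One step of the random walk exchanges $\xi_l$ and $\xi_{l'}$ for some $l,l'\in T$. By Lemma \ref{l:trade} this produces an exchangeable pair $(M,M')$, where
\[
M'=M-\frac{\alpha(\xi_l-\xi_{l'})}{\sqrt{2N}}\,Y(v,e_l-e_{l'}).
\]
The vector in \eqref{drift} is a multiple of the drift of this walk:
\[
\xi-\theta\one_T=\frac1{2|T|}\sum_{l,l'\in T}(\xi_l-\xi_{l'})(e_l-e_{l'}).
\]
The factor $\xi_l-\xi_{l'}$ changes sign under the exchange. So in expectation we may replace $F'(v,e_l-e_{l'})$ by half the difference of its values at $M$ and $M'$. Write $q(y)=F''(v,y)$, which is a quadratic form in $y$. Taylor's theorem and \eqref{der} give
\begin{equation}\label{exch}
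\E F'(v,\xi-\theta\one_T)=\frac\alpha{\sqrt{2N}}\,\E\,\frac1{4|T|}\sum_{l,l'\in T}(\xi_l-\xi_{l'})^2q(e_l-e_{l'})+\Ot(1).
\end{equation}

\subsection{Proof of Proposition \ref{p:stein} -- Diffusion term}

Using $(\xi_l-\xi_{l'})^2=2(1-\xi_l\xi_{l'})$, we find that the expression under the expectation on the right of \eqref{exch} is
\[
\sum_{l\in T}(1-\theta\xi_l)q(e_l)+\frac{q(\xi)-q(\one_T)}{|T|}=\sum_{l\in T}q(e_l)+\Ot\big(N^{1/3}+\|\xi\|_\Lambda+\|\one_T\|_\Lambda\big).
\]
Here we used \eqref{near}, and that $\|\xi\|_\Lambda$ and $\|\one_T\|_\Lambda$ are $\Ot(|T|)$. By \eqref{XL} and \eqref{l1}, $\sum^*\|\xi\|_\Lambda=\Ot(N^{3/2})$.

Next write $\one_T=\tau+2\sigma_j$, where $\sigma_j$ is row $j$ of $\sigma$. Lemma \ref{l:tau} with $y_l=\Lambda^{1/2}e_l$ gives $\sum^*\|\tau\|_\Lambda=\Ot(N^{11/6})$. Also $\|\sigma_j-\hat\sigma_j\|_1\lesssim N^{1/3}$. The row $\hat\sigma_j$ lies in the range of $\Pi$, so $\|\hat\sigma_j\|_\Lambda^2\le N\Tr\Pi\Lambda$. Thus $\sum^*\|\one_T\|_\Lambda=\Ot(N^{1+79/80})$. With \eqref{drift} and \eqref{exch} we obtain
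\begin{equation}\label{diff}
\E\,\partial_{H-H_*}F=\frac\alpha{4N}\,\E\ssum\sum_l(\tau_l+2\sigma_{jl})F''(v,e_l)+\Ot(N^{79/80}).
\end{equation}

Each term of $F''(v,e_l)$ is a product of traces times two factors. Either these are $\ip v{R_1v}\ip{e_l}{R_2e_l}$, or each of them pairs $v$ with $e_l$. In the latter case write $\ip v{Re_l}=\ip{\Lambda^{1/2}v}{\Lambda^{-1/2}Re_l}$, and similarly for the reverse order, and take tensor products. In both cases the term is an inner product $\ip{x_v}{y_l}$ of vectors of norm $\Ot(1)$, where $x_v$ does not depend on $l$ and $y_l$ does not depend on $v$. By Cauchy--Schwarz and Lemma \ref{l:tau}, the $\tau_l$ contribute $\Ot(N^{-1}N^{1/2}N^{4/3})=\Ot(N^{5/6})$ to \eqref{diff}.

Replacing $\sigma$ by $\hat\sigma$ costs $\Ot(N^{1/3})$. Since $F''(x,e_l)$ is linear in $xx^T$, \eqref{ssum} gives
\[
\ssum\sum_l\hat\sigma_{jl}F''(v,e_l)=\sum_{j,l}\hat\sigma_{jl}F''(e_j,e_l)+\Ot(N\Tr\Pi\Lambda)=2N\mathcal LF+\Ot(N^{1+39/40}).
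\]
Inserting this in \eqref{diff} proves the proposition. \qed

\section{Universality}\label{s:univ}

Throughout this section $t=N^{-99/100}$.

\subsection{Proof of Theorem \ref{t:bulk}}

\emph{The flow.} Let $c_*=\frac12\min\hat\sigma$. Let $U$ be a GUE matrix for tournaments and a GOE matrix for graphs, with off-diagonal variance $1/N$. Let $Z=\sum_{j<l}\gamma_{jl}Y(e_j,e_l)$, where the $\gamma_{jl}$ are independent centred real Gaussians of variance $(\hat\sigma_{jl}-c_*)/N$. Take $A$, $U$ and $Z$ independent, and for $0\le s\le t$ set
\[
M_s=H_*+\sqrt{1-s}\,(H-H_*)+\sqrt s\,(Z+\sqrt{c_*}\,U),\qquad V=M_t-\sqrt{c_*t}\,U .
\]
These matrices are admissible. Gaussian integration by parts gives
\begin{equation}\label{flow}
\frac d{ds}\E F(M_s)=-\frac{\E\,\partial_{H-H_*}F(M_s)}{2\sqrt{1-s}}+\frac12\E\,\partial^2_{\tilde W}F(M_s),
\end{equation}
where $\tilde W$ is an independent copy of $Z+\sqrt{c_*}U$. For graphs, the average of $\partial_{\tilde W}^2F$ over $\tilde W$ is $\mathcal LF+\Ot(1)$. The error comes from the diagonal.

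For tournaments it would be exactly $\mathcal LF$ if $U$ were replaced by an imaginary antisymmetric Gaussian matrix $U'$ with variance $1/N$. We have $\E U'_{ab}U'_{cd}-\E U_{ab}U_{cd}=-\delta_{ac}\delta_{bd}/N$. The Hessian of $F$ in a direction $U$ consists of terms $\Tr(R_1UR_2U)$ and $\Tr(R_1U)\Tr(R_2U)$, multiplied by normalised traces. So the discrepancy is a sum of terms of size $\Ot(N^{-1}|\Tr R_1R_2^T|)$.

Let $u_a$ be the eigenvectors of $M_s$, with eigenvalues $\mu_a$, and let $\Lambda_a$ be the corresponding eigenvalues of $\Lambda$. Then
\[
|\Tr R_1R_2^T|\lesssim\epsilon^{-4}\sum_{a,b}\Lambda_a\Lambda_b|\ip{u_a}{\bar u_b}|^2,\qquad(\mu_a+\mu_b)\ip{u_a}{\bar u_b}=\ip{u_a}{(M_s+M_s^T)\bar u_b}.
\]
Only $U$ breaks the antisymmetry, so $\|M_s+M_s^T\|\lesssim\sqrt t$ w.o.p. If $\mu_a$ and $\mu_b$ are both within $|E|/2$ of $E$, it follows that $|\ip{u_a}{\bar u_b}|^2\lesssim t$. Otherwise one of $\Lambda_a,\Lambda_b$ is bounded, and we sum over that index first. The double sum is thus $O(t(\Tr\Lambda)^2+\Tr\Lambda)$, and the discrepancy is $\Ot(Nt)$.

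In both models Proposition \ref{p:stein} now shows that \eqref{flow} is $\Ot(N^{79/80})$. Since $tN^{79/80}=N^{-1/400}$,
\begin{equation}\label{comp}
|\E F(H)-\E F(M_t)|\le C\epsilon^{-C}N^{-1/500}.
\end{equation}
For $0<\epsilon<N^{-1/4}$ this is also true, because $|F|\le(N/\epsilon)^n$.

\emph{Test functions.} For $f\in C_c^\infty(\R)$ the Helffer--Sj\"ostrand formula \cite{EY} reads
\[
\Tr f(N(M-E))=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(w)\,\frac1N\Tr(M-E-w/N)^{-1}\,d^2w .
\]
For any fixed $D$ we can choose $\tilde f$ compactly supported with $|\bar\partial\tilde f(w)|\lesssim\|f\|_{C^{D+1}}|\im w|^D$. So \eqref{comp} extends to products of such linear statistics, with an error controlled by finitely many derivatives. Expanding $\phi$ in a Fourier series, multiplied by a product of cut-off functions, extends it to unrestricted sums of $\phi$. Inclusion--exclusion then gives the sums over distinct indices. It therefore suffices to prove the theorem for $M_t=V+\sqrt{t'}\,U$, where $t'=c_*t$.

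\emph{Relaxation.} We use the following result. It is stated in \cite{LSY} for the GOE, and noted there to hold equally for the GUE.

\begin{theorem}[{\cite[Theorem 2.2]{LSY}}]
Let $V$ be deterministic with $\|V\|\le N^C$, and put $m_V(z)=N^{-1}\Tr(V-z)^{-1}$. Fix $\delta>0$, and let $N^{\delta-1}\le\eta_*\le N^{-\delta}$, $\ell\le N^{-\delta}$ and $N^\delta\eta_*\le t'\le N^{-\delta}\ell^2$. Suppose that $c\le\im m_V(x+i\eta)\le C$ for $|x-E|\le\ell$ and $\eta_*\le\eta\le10$. Let $m_{\rm fc}$ be the unique solution with positive imaginary part of $m_{\rm fc}(z)=m_V(z+t'm_{\rm fc}(z))$, and let $\rho_{\rm fc}$ be the associated density. Then the correlation functions of $V+\sqrt{t'}U$ at $E$, rescaled by $N\rho_{\rm fc}(E)$ and tested against $\phi\in C_c^\infty(\R^n)$, agree with those in the bulk of the Gaussian ensemble up to $o(1)$.
\end{theorem}

Condition on $V$. By Proposition \ref{p:local} the hypotheses hold w.o.p.\ with $\delta=1/400$, $\eta_*=N^{-199/200}$ and $\ell=N^{-\delta}$. It remains to identify the density. By Lemma \ref{l:stab}, $\av m$ extends to a Lipschitz function on the closure of $\D$. For $0<\eta\le t'$, part (b) of Proposition \ref{p:local} shows that $w\mapsto m_V(E+i\eta+t'w)$ maps a closed disc of radius $o(1)$ about $\av{m(E)}$ into itself. Its fixed point is $m_{\rm fc}(E+i\eta)$, so $\rho_{\rm fc}(E)=\rho(E)+o(1)$.

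Changing the scale from $\rho_{\rm fc}(E)$ to $\rho(E)$ alters $\phi$ by at most $o(1)$ times a fixed smooth bump function, to which the same theorem applies. This completes the proof. \qed

\subsection{Proof of Theorem \ref{t:origin}}

\emph{The flow.} Now $H_*=0$, $He=0$, $\Pi=ee^T$ and $\hat\sigma=\frac14$. Let $Z$ be an imaginary antisymmetric Gaussian matrix with variance $1/(4N)$, and set
\[
M_s=\sqrt{1-s}\,H+\sqrt s\,P_\perp ZP_\perp .
\]
This is admissible, and $M_se=0$. We move the trivial eigenvalue to $1$ by considering $M_s+ee^T$. By the central case of Proposition \ref{p:local}, this matrix satisfies \eqref{ass} at $E=0$, with $\Tr\Pi\Lambda\le1$.

The average of $\partial_Z^2F$ is $\mathcal LF$. Complete $e$ to a real orthonormal basis by vectors $f_a$. Replacing $Z$ by $P_\perp ZP_\perp$ removes the terms $F''(e,f_a)/(4N)$, whose sum is $\Ot(1)$ by \eqref{der}. So \eqref{comp} and its consequences hold as before. For even test functions, sums over the $\lambda_j^+$ are multiples of sums over all non-trivial eigenvalues. It thus suffices to treat $M_t$ on $e^\perp$, given $H$.

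\emph{The kernel.} Let $\pm\mu_k$ be the eigenvalues of $\sqrt{1-t}\,H$ on $e^\perp$, and assume for now that they are distinct. Put $\nu=t/(4N)$ and let $\mathsf p$ be the centred Gaussian density of variance $\nu$. By the Harish-Chandra formula for antisymmetric matrices of even size (see \cite{KT}, class D), the positive eigenvalues of $M_t$ have density proportional to
\[
\prod_{j<k}(x_k^2-x_j^2)\,\det\big[\mathsf p(x_j-\mu_k)+\mathsf p(x_j+\mu_k)\big]_{j,k}.
\]
This is a biorthogonal ensemble. The even polynomial dual to $\mathsf p(x-\mu_k)+\mathsf p(x+\mu_k)$ is the mean of $\prod_{j\ne k}(w^2-\mu_j^2)/(\mu_k^2-\mu_j^2)$ over $w=y+i\gamma$, where $\gamma$ has density $\mathsf p$. Put $\Delta(w)=\prod_k(w^2-\mu_k^2)$. By partial fractions, the process is determinantal with kernel $\K(x,y)+\K(-x,y)$, where
\[
\K(x,y)=\int_{i\R}\frac{dw}{i\sqrt{2\pi\nu}}\,e^{(w-y)^2/2\nu}\sum_{\mu:\,\Delta(\mu)=0}\frac{\mathsf p(x-\mu)\,\Delta(w)}{\Delta'(\mu)(w-\mu)} .
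\]
Write the sum as an integral over the two lines $\im u=\pm r$, oriented anticlockwise. There is an additional pole at $u=w$ when $|\im w|<r$. With $f(u)=u^2/2\nu+\log\Delta(u)$ we obtain
\begin{equation}\label{kernel}
e^{(x^2-y^2)/2\nu}\K(x,y)=\frac{\sin(r(x-y)/\nu)}{\pi(x-y)}+\frac1{(2\pi i)^2\nu}\int_{i\R}dw\oint du\,\frac{e^{f(w)-f(u)+(ux-wy)/\nu}}{w-u}.
\end{equation}
By continuity, this formula also gives the kernel when some of the $\pm\mu_k$ coincide.

\emph{Asymptotics.} Let $m_0(z)=N^{-1}\sum_\mu(\mu-z)^{-1}$, summed over the zeros of $\Delta$. By Proposition \ref{p:local}, w.o.p.\ $m_0=\av m+o(1)$ for $|\re z|\le\frac12$ and $t/100\le\im z\le1$. Here $\av{m(0)}=2i$. Cauchy's estimate gives $m_0'=o(1/t)$ for $|\re z|\le\frac14$ and $t/10\le\im z\le10t$.

The function $\vartheta(s)=\nu\sum_\mu(\mu^2+s^2)^{-1}=\nu N\im m_0(is)/s$ is decreasing. On $[t/10,10t]$ it equals $(1+o(1))t/2s$, and its derivative is $-(1+o(1))t/2s^2$. Choose $r$ with $\vartheta(r)=1$. Then $f'(\pm ir)=0$ and $r/\nu=(2+o(1))N$. Integrating $\frac d{ds}\re f(is)=-s(1-\vartheta(s))/\nu$, we get
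\[
\re f(is)\le\re f(ir)-c(|s|-r)^2/\nu\qquad(s\in\R).
\]
On the horizontal lines $f''=1/\nu-Nm_0'=(1+o(1))/\nu$ for $|\re u|\le\frac14$. For $|\re u|>\frac14$ we have $\log|\Delta(u)/\Delta(ir)|\ge-CN\log N$, which is negligible beside $1/\nu$. Hence
\[
\re f(a\pm ir)\ge\re f(ir)+ca^2/\nu\qquad(a\in\R).
\]

Let $x,y=O(1/N)$, so that $x^2/\nu$ and $y^2/\nu$ tend to zero. The factor $e^{-wy/\nu}$ has modulus one, and $e^{ux/\nu}$ is absorbed by the Gaussian decay in $a$. The double integral term in \eqref{kernel} is therefore at most
\[
\frac C\nu\iint_{\R^2}\frac{e^{-c(a^2+s^2)/\nu}}{\sqrt{a^2+s^2}}\,da\,ds\lesssim\nu^{-1/2}=o(N).
\]
It follows that $\frac\pi{2N}\K\big(\frac{\pi x}{2N},\frac{\pi y}{2N}\big)\to\mathsf s(x-y)$ locally uniformly, which proves the theorem. \qed

\section{Conclusions}\label{s:concl}

Fixing all the scores of a tournament, or all the degrees of a dense graph, leaves the bulk statistics universal as long as the sequence is tame. The limits are reached uniformly in the sequence. They therefore also hold, conditionally on tame degrees, in any model whose weights depend on the graph only through its degrees. At the origin the constraints do have an effect, since the RITE behaves there like a matrix of even size.

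We have not treated the spectral edges, sparse sequences, or the origin for irregular tournaments. In the last case we expect a transition, for odd $N$, between the two kernels $\mathsf s(x-y)\pm\mathsf s(x+y)$ as the scores spread out. The exponent $1/40$ in Theorem \ref{t:local} is certainly not optimal.

\appendix

\section{Stability of the vector equation}\label{a:stab}

\begin{proof}[Proof of Lemma \ref{l:stab}]
We have $|1/m_j|\ge\im(Sm)_j\ge c$, and hence also $|1/m_j|\le C$. With $b=\im m$ it follows that $b_j=|m_j|^2(\eta+(Sb)_j)\ge c$.

We claim that $\|(1-m^2S)^{-1}\|_{\infty\to\infty}\le C$. Suppose $y=m^2Sy+r$, and put $x_j=y_j/b_j$. Then $x_j=\epsilon_j(Jx)_j+r_j/b_j$, where $\epsilon_j=m_j^2/|m_j|^2$ and $J_{jl}=|m_j|^2S_{jl}b_l/b_j$. The entries of $J$ lie between $c/N$ and $C/N$, and its row sums $k_j$ are at most $1$.

Let $\mu=\|x\|_\infty$ and $\delta=\|r\|_\infty$. Then $\mu\le c|\av x|+(1-c)\mu+C\delta$, so $|\av x|\ge\mu-C\delta$. Consequently $\av{|x-\av x|^2}\lesssim\mu\delta$, and $(Jx)_j=k_j\av x+O(\sqrt{\mu\delta})$. Averaging the equation for $x$ gives
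\[
\av x\big(1-\av{\epsilon k}\big)=O\big(\sqrt{\mu\delta}+\delta\big).
\]
Since $\re\epsilon_j=1-2b_j^2/|m_j|^2\le1-c$, the bracket has real part at least $c$. Thus $\mu\lesssim\sqrt{\mu\delta}+\delta$, which proves the claim.

Differentiating \eqref{qve} gives $m'=(1-m^2S)^{-1}m^2=O(1)$. Subtracting the two equations in the lemma gives $\tilde g-m=\tilde gm(S(\tilde g-m)+r)$. If $\eta\ge2$ and $\|\tilde g\|_\infty\le\frac12$, then $\|\tilde gm\|_\infty\le\frac14$ and the result is immediate. Otherwise write
\[
(1-m^2S)(\tilde g-m)=m(\tilde g-m)S(\tilde g-m)+\tilde gmr ,
\]
and absorb the quadratic term by taking $c_0$ small.
\end{proof}

\section{The probability of a degree sequence}\label{a:prob}

We show that, under $\Q$, the degrees equal $d$ with probability at least $N^{-N}$.

For graphs, $(p_{jl})$ is the maximum entropy matrix of \cite{BH}. By Theorem 1.4 of that paper and the bounds stated after it, the probability is within constant factors of $(2\pi)^{-N/2}(\det\Sigma)^{-1/2}$. Here $\Sigma$ is the covariance matrix of the degrees under $\Q$. Hadamard's inequality gives $\det\Sigma\le N^N$, which suffices.

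For tournaments we use the capacity argument of Gurvits \cite{Gurvits}. The probability is the coefficient of $x^d$ in
\[
P(x)=\prod_{j<l}(p_{jl}x_j+p_{lj}x_l).
\]
By the inequality of weighted means, $P(x)\ge x^d$ for positive $x$. The polynomial $P$ is real stable, meaning that it has no zeros when all $\im x_j>0$. Differentiation and specialisation to real values preserve this property, unless they give zero \cite{Wagner}.

Fix positive $x_1,\dots,x_{N-1}$ and write $P=\sum_{k<N}c_kx_N^k$. This polynomial has only real zeros, so the $c_k$ are log-concave with no internal zeros. The lower bound on $P$ forces $d_N$ to lie in their support. We can therefore choose $x_N>0$ so that the term $k=d_N$ is the largest, and then $Nc_{d_N}\ge\prod_{j<N}x_j^{d_j}$. As a function of $x_1,\dots,x_{N-1}$, the coefficient $c_{d_N}$ is again real stable with non-negative coefficients. Repeating the step for each variable gives the bound $N^{-N}$.

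\end{document}
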